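# Sharp quantitative compactness and the local structure of the space of actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abért and Elek proved that the space $\mathcal W_\Gamma$ of weak equivalence classes of measure-preserving actions is compact in the partition metric. For every countable group containing $\mathbb F_2$, we prove a quantitative form of this theorem with an asymptotically sharp exponent. We show that $\mathcal W_\Gamma$ is not locally connected, and that it is not even separable if the number of colours is left unbounded. We also show that multiplication on $\mathcal W_\Gamma$ is discontinuous, which answers a question of Bernshteyn. The proofs rest on a rigidity theorem for approximate Boolean eigenfunctions of coinduced actions.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. Actions are measure-preserving actions on standard atomless probability spaces $(X,\mu)$, and we write $(gf)(p)=f(g^{-1}p)$.

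For a finite set $F\subset\Gamma$, the *$F$-statistic* of a measurable colouring $f:X\to\{1,\dots,k\}$ is the law of $(gf)_{g\in F}$. Let $C_{F,k}(a)$ be the closure of the set of these laws for the action $a$. Let $\mathrm{pd}_{F,k}(a,b)$ be the Hausdorff distance between $C_{F,k}(a)$ and $C_{F,k}(b)$ with respect to total variation (half the $\ell^1$ distance).

Two actions are weakly equivalent exactly when all these distances vanish. The pseudometrics $\mathrm{pd}_{F,k}$ generate the Abért–Elek topology on the set $\mathcal W_\Gamma$ of weak equivalence classes; see [TD] and [Bu1, §3]. The free classes, which form the fiber over the trivial invariant random subgroup, are denoted $\mathcal{FW}_\Gamma$.

### Previous results

* Abért and Elek [AE] proved that $\mathcal W_\Gamma$ and its fibers are compact. Tucker-Drob [TD] gave another proof.
* For amenable $\Gamma$, the space $\mathcal W_\Gamma$ is homeomorphic to the simplex of invariant random subgroups [TD, Bu1]. Multiplication $(a,b)\mapsto a\times b$ is then continuous (Burton–Kechris–Tamuz; see [BK, Theorem 10.37]).
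* Burton [Bu1] proved that $\mathcal W_\Gamma$ is path connected, and that for nonamenable $\Gamma$ its convex combinations are not those of a convex set.
* Bowen and Tucker-Drob [BT] proved that the stable weak equivalence classes form a Choquet simplex. For $\Gamma\supseteq\mathbb F_2$ they found uncountably many free, mixing, strongly ergodic classes.
* Bernshteyn [Be] proved that multiplication is discontinuous for Zariski dense subgroups of $\mathrm{SL}_n(\mathbb Z)$. He left open whether this holds for every group containing $\mathbb F_2$.
* Burton [Bu2] introduced the *fine topology*, in which convergence is uniform in the number of colours. It is described in [BK, §10.9] as conjecturally nonseparable.

### New results

Let $N_\Gamma(F,k,\varepsilon)$ be the largest number of actions whose pairwise $\mathrm{pd}_{F,k}$-distances exceed $\varepsilon$.

**Theorem A.** *Let $0<\delta<1$. For every sufficiently large $r$ there are $k_0$ and $\varepsilon_1>0$ with the following property. Suppose $s_1,\dots,s_r\in\Gamma$ freely generate a subgroup, and put $F=\{e,s_1^{\pm1},\dots,s_r^{\pm1}\}$. Then for all $k\ge k_0$ and $0<\varepsilon\le\varepsilon_1$,*
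$$(1/\varepsilon)^{k^{(1-\delta)|F|}}\ \le\ \log_2N_\Gamma(F,k,\varepsilon)\ \le\ (3/\varepsilon)^{k^{|F|}}.$$
*If $\Gamma\supseteq\mathbb F_2$ has a finite symmetric generating set $T\ni e$, then for some $c>0$ we have $\log_2N_\Gamma(T,k,\varepsilon)\ge(1/\varepsilon)^{k^c}$ for all large $k$ and small $\varepsilon$. Both lower bounds are realized by free, mixing, strongly ergodic actions.*

The upper bound is an elementary count valid for arbitrary closed subsets of a simplex. The new assertion is that actions almost attain it.

**Theorem B.** *Let $\Gamma\supseteq\mathbb F_2$. There are an open set $U\subset\mathcal W_\Gamma$, a continuous map $\Xi:U\to2^{\mathbb N}$, and free, mixing, strongly ergodic actions $a_A\in U$, for $A\subseteq\mathbb N$, with $\Xi(a_A)=A$. Moreover:*

1. *Neither $\mathcal W_\Gamma$ nor $\mathcal{FW}_\Gamma$ is locally connected. In particular, neither is homeomorphic to a convex subset of a locally convex space.*
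2. *The $a_A$ are uniformly separated in Burton's fine metric. Hence the fine topology is nonseparable.*

**Theorem C.** *Let $\Gamma\supseteq\mathbb F_2$. The map $a\mapsto a\times a$ is discontinuous on $\mathcal{FW}_\Gamma$. So is the map $a\mapsto a\times b$, for a suitable free action $b$.*

Consequently, among groups that are either amenable or contain $\mathbb F_2$, amenability is equivalent both to local connectedness of $\mathcal W_\Gamma$ and to continuity of multiplication. We do not treat nonamenable groups without nonabelian free subgroups.

**Method.** We construct actions in which every approximate $\pm1$-valued eigenfunction of an averaging operator, for one chosen eigenvalue, is close to a coordinate function (Theorem 5). This is an analogue of the Friedgut–Kalai–Naor theorem [FKN]; see also [Fi]. It makes the joint laws of coordinates visible to the partition metric, and we have great freedom in choosing those laws. The use of $\ell^p$-representations to distinguish weak equivalence classes appears in [BT]. Theorem C follows Bernshteyn's principle that discontinuity comes from functions on a product that are far from step functions of bounded complexity.

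## 2. Preliminaries

A function is *Boolean* if its values are $\pm1$. We regard an $n$-tuple of Boolean functions as a $2^n$-colouring. Merging colours shows that $\mathrm{pd}_{F,k}$ is nondecreasing in $k$. The infimum or supremum over $C_{F,k}(a)$ of a continuous function depends continuously on $a$.

Define $\mathrm{pd}^{(2)}_{T,k}$ like $\mathrm{pd}_{T,k}$, but record only the laws of the pairs $(f,tf)$, $t\in T$, and use the maximum of their total variation distances.

**Lemma 1.** *Let $T$ be nonempty, finite and symmetric, and let $F\subset\langle T\rangle$ be finite. There are $C,m$ such that $\mathrm{pd}_{F,k}\le C\,\mathrm{pd}^{(2)}_{T,k^m}$ for all $k$.*

*Proof.* Let $B\supseteq F$ be a ball of radius $R$ in $\langle T\rangle$, and put $m=|B|$. Given a $k$-colouring $f$, the colouring $\hat f=(gf)_{g\in B}$ satisfies $\hat f_{tg}=t\hat f_g$ whenever $g,tg\in B$.

Suppose a colouring $f'$ of another action has pair laws within $\varepsilon$ of those of $\hat f$. It satisfies each of these identities off a set of measure $\varepsilon$. Hence $f'_g=gf'_e$ off a set of measure $R\varepsilon$. The $B$-statistics of $f'_e$ and $f$ are therefore within $(1+Rm)\varepsilon$. ∎

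From now on, $\Lambda\le\Gamma$ is free of rank $r$, the set $S$ consists of a free basis and its inverses, and
$$d=|S|=2r,\qquad F=S\cup\{e\},\qquad M=\frac1d\sum_{s\in S}s .$$
We fix $d$ sufficiently large, which is possible whenever $\Gamma\supseteq\mathbb F_2$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$ and are uniform in all other data. Real representations are complexified when necessary.

A unitary representation has *class $p$* if it is contained in a representation with a total set of vectors whose mutual matrix coefficients all lie in $\ell^p$.

**Lemma 2.** *(a) Class $p$ implies class $p'$ for $p'>p$. Class $p$ is preserved by subrepresentations, direct sums, restriction, induction, and tensoring with any unitary representation. A tensor product of representations of classes $p$ and $p'$ has class $(1/p+1/p')^{-1}$.*

*(b) If a representation $\rho$ of $\Lambda$ has class $p\ge2$, then $\|\rho(M)\|\le2d^{-1/p}$.*

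*Proof.* For (a), use elementary tensors and Hölder's inequality for tensor products, and translates of the given vectors for induction. The other assertions are immediate.

For (b), we use the argument of [CHH]. The operator $M$ has norm $1$ on $\ell^1(\Lambda)$ and, by Kesten's formula, norm at most $2/\sqrt d$ on $\ell^2(\Lambda)$. By Riesz–Thorin, its norm on $\ell^{p/(p-1)}(\Lambda)$ is at most $2d^{-1/p}$. Every $v$ in the total set therefore satisfies
$$\langle M^{2n}v,v\rangle\le C_v(2d^{-1/p})^{2n}.$$
Its spectral measure is thus supported in $[-2d^{-1/p},2d^{-1/p}]$, and the claim follows. ∎

## 3. The model actions

### Blocks

Choose $\theta=(1+o(1))d^{-1/10}$ so that $(1+\theta)d/2$ is an odd integer. Put
$$\Sigma=\Big\{\sigma\in\{\pm1\}^S:\sum_s\sigma_s=\theta d\Big\},$$
and let $\nu$ be the uniform measure on $\Sigma$. The binomial coefficient $|\Sigma|$ is even, and $|\Sigma|=2^{(1-o(1))d}$.

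For a finite set $V$, view elements of $\Sigma^V$ as matrices with rows $\sigma^v$ and columns $\sigma_s$. Call a probability measure $P$ on $\Sigma^V$ *admissible* if the entries in any union of at most six rows and two columns have the same joint law as under $\nu^V$. In particular, all columns have a common law $P_1$.

Given such a $P$, we construct random spins $x_g=(x_g^v)_{v\in V}\in\{\pm1\}^V$ on the Cayley tree of $\Lambda$. The *star* at $g$ is the matrix $\sigma(g)=(x_g^vx_{gs}^v)_{v,s}$. Choose $x_e$ uniformly, and independently choose $\sigma(e)$ with law $P$. Moving outwards, choose each new star with law $P$ conditioned on its one column that is already determined.

A configuration on a finite subtree $T$ and its neighbours has probability
$$2^{-|V|}\prod_{g\in T}P(\sigma(g))\Big/\prod_{\{g,gs\}\text{ edge of }T}P_1(\sigma_s(g)).\tag{1}$$
So the process is $\Lambda$-invariant. It also has a Markov property: given the spins at both ends of an edge, the two sides are independent. The resulting $\Lambda$-action $Y_P$, with $gx_h^v=x_{gh}^v$, is a *block*.

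The case $|V|=1$, $P=\nu$ is the *basic process*. For it, put $\varphi(g)=\mathbb E\,x_ex_g$. By admissibility, in any block, any six or fewer of the processes $(x^v_g)_{g\in\Lambda}$ are independent copies of the basic process.

**Lemma 3.** *(a) We have $\varphi=\theta$ on $S$, and $|\varphi(g)|\le\theta/2$ for $|g|\ge2$.*

*(b) The closed span $H_P$ of the spins has class $11$, and $L^2_0(Y_P)\ominus H_P$ has class $6$.*

*Proof.* Along a geodesic $g_0,g_1,\dots$, the pairs $(x_{g_i},x_{g_{i+1}})$ form a Markov chain. By admissibility its transition operator is $Q^{\otimes V}$, where $Q$ is the operator for the basic process. On functions of $(a,b)\in\{\pm1\}^2$,
$$Q1=1,\qquad Q(ab-\theta)=-\frac{ab-\theta}{d-1},\qquad Qa=b,\qquad Qb=\frac{\theta d\,b-a}{d-1}.\tag{2}$$
Thus $\varphi(g)=\varphi_{|g|}$, where $\varphi_0=1$, $\varphi_1=\theta$, and
$$\varphi_{n+1}=\frac{\theta d\varphi_n-\varphi_{n-1}}{d-1}.$$
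This gives (a) by induction.

The two eigenvalues of $Q$ on $\operatorname{span}\{a,b\}$ are positive, with sum $\theta d/(d-1)<2\theta$. The functions of the spins on an edge split orthogonally and $Q^{\otimes V}$-invariantly into constants, linear functions, and a remainder. The spectral radius is less than $2\theta$ on the linear functions and less than $4\theta^2$ on the remainder. Since $d(2\theta)^{11}<1$, the space $H_P$ has class $11$.

Let $f,f'$ depend on finitely many spins and be orthogonal to $\mathbb C\oplus H_P$. Their conditional expectations on any edge lie in the remainder. The Markov property gives
$$|\langle f,gf'\rangle|\le C_{f,f'}(4\theta^2)^{|g|}.$$
This coefficient lies in $\ell^6$, because $d(4\theta^2)^6<1$.

Finally, such functions are dense in $L^2_0\ominus H_P$. Indeed, by (2), the conditional expectation of any spin given a ball is a linear combination of spins in that ball. So a function of the ball has its projection onto $\mathbb C\oplus H_P$ again a function of the ball. ∎

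To obtain admissible measures, fix distinct $t_1,\dots,t_6\in S$ and put
$$\psi(\sigma)=\tfrac18(\sigma_{t_1}-\sigma_{t_2})(\sigma_{t_3}-\sigma_{t_4})(\sigma_{t_5}-\sigma_{t_6})\in\{0,\pm1\}.$$
This function is nonzero in $L^2(\nu)$. It is orthogonal to every function of two coordinates, since one of the three transpositions fixes both coordinates and changes the sign of $\psi$. Hence:

> $(\star)$ Suppose $W\ge-1$ is a sum of terms $\psi(\sigma^{v_1})\cdots\psi(\sigma^{v_7})\,h$, where the $v_i$ are distinct and $h$ depends only on the other rows. Then $(1+W)\nu^V$ is admissible.

To see this, test a term against a function of six rows and two columns, and integrate first over a row $v_i$ outside the six.

### Systems and models

A *system* is a $\Lambda$-action $Y$ with a countable family of Boolean functions $x^v$ such that:

* any six or fewer of the processes $(gx^v)_{g\in\Lambda}$ are independent copies of the basic process;
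* the orthogonal complement in $L^2_0(Y)$ of all the $gx^v$ has class $6$.

Blocks are systems. So is the Bernoulli shift $[0,1]^\Lambda$, with the empty family. For every system, $L^2_0(Y)$ has class $11$. A tensor product of two representations of class $11$ has class $6$, so countable products of systems are systems.

The *model* of a system $Y$ is the $\Gamma$-action $X$ coinduced from $Y'=Y\times[0,1]^\Lambda$. Thus $Y'$ is a $\Lambda$-factor of $X$, and its translates $uY'$, for $u\Lambda\in\Gamma/\Lambda$, are independent and generate $X$. A product of two models is the model of the product system.

Put $x_u^v=ux^v$ for $u\in\Gamma$, and let $H$ be the closed span of these functions. Write $L^2_0(X)=\bigoplus_{j\ge1}\mathcal L_j$, where $\mathcal L_j$ is spanned by products of $j$ mean-zero functions on distinct translates of $Y'$. Then $\mathcal L_1=\operatorname{Ind}_\Lambda^\Gamma L^2_0(Y')$, and symmetrization embeds $\mathcal L_j$ equivariantly in $\mathcal L_1^{\otimes j}$.

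Lemma 2 now gives a $\Gamma$-invariant decomposition
$$L^2(X)=\mathbb C\oplus H\oplus K,\qquad \|M|_K\|\le2d^{-1/6}\le\theta/100,\tag{3}$$
where $H$ has class $11$ and $K$ has class $6$. In particular, every model is mixing and has spectral gap, so it is strongly ergodic. It is free because it factors onto $[0,1]^\Gamma$.

### Dictators

For a Boolean function $f$ in any $\Gamma$-action, define its *star* $\sigma(f)=(f\cdot sf)_{s\in S}$. For a tuple $f=(f_1,\dots,f_n)$, put $\sigma(f)=(\sigma(f_i))_i$ and
$$\operatorname{err}(f)=\mu\{\sigma(f)\notin\Sigma^n\}=\mu\Big(\bigcup_i\{Mf_i\ne\theta f_i\}\Big).$$

Let $\Gamma_S$ be the subgroup $\{u\in\Gamma:u^{-1}Su=S\}$. The *dictators* of a model are the functions $\pm x_u^v$ with $u\in\Gamma_S$. Every dictator $x$ satisfies $Mx=\theta x$.

Suppose the distinguished functions $x^v$ come from independent blocks. A *packet* is the set of dictators $\pm x_u^v$ with $u$ fixed and $v$ in a fixed block $Y_P$. Since $\Gamma_S\cap\Lambda=\{e\}$, different elements of $\Gamma_S$ lie in different cosets of $\Lambda$. Therefore:

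* The stars of different packets are jointly independent.
* Within a packet, the stars have joint law $P$, with columns permuted by $s\mapsto u^{-1}su$.
* Two dictators are either orthogonal or equal up to sign.

## 4. Rigidity of approximate eigenfunctions

**Lemma 4.** *In a model, let $\ell\in H$ be real with $\|\ell\|_2=1$, and put $I=\sup_{u,v}|\langle\ell,x_u^v\rangle|$. Then*
$$\|\ell\|_6=O(1),\qquad 3-2I^2-o(1)\le\mathbb E\ell^4\le3+o(1).$$

*Proof.* It suffices to treat finite linear combinations of spins, since the $L^6$ bound permits passage to limits. Each monomial in a moment of order at most six involves at most six of the processes $(x^v_{ug})_{g\in\Lambda}$. We may therefore compute as if these processes, for different pairs $(v,u\Lambda)$, were all independent.

Reveal the relevant finite subtrees one after another. In each, reveal the root spin and then the stars, moving outwards. Let $\ell_i$ be the Doob martingale of $\ell$, let $\Delta_i=\ell_i-\ell_{i-1}$, and let $C_i$ be the set of spins first revealed at step $i$.

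By (2), each $\ell_i$ is a linear combination of revealed spins with deterministic coefficients. At a star step, the new spins are conditionally exchangeable and their sum is already known. Hence
$$\Delta_i=\sum_{y\in C_i}b_y\,y$$
with deterministic $b_y$, and $\sum_{y\in C_i}b_y=0$ at each star step. At a root step, $C_i$ consists of one independent uniform sign. Put $\beta_i^2=\sum_{y\in C_i}b_y^2$.

At a star step, the new spins are conditionally uniform among sign vectors of length $d$ or $d-1$ with a given sum of size $O(\theta d)$. A product of between one and six distinct new spins therefore has conditional mean $o(1)$.

Expand $\Delta_i^j$ for $j\le6$, and group the terms by their pattern of equal indices. For each pattern, the sum of the coefficients is a fixed polynomial in the power sums $\sum b_y^m$, homogeneous of degree $j$ in the $b_y$. The first power sum vanishes, and the $m$-th is at most $\beta_i^m$ in absolute value for $m\ge2$. Each such sum of coefficients is thus $O(\beta_i^j)$. So the conditional moments agree, up to $o(1)\beta_i^j$, with those for independent uniform signs.

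At every step, writing $\mathbb E'$ for expectation given the past, we obtain
$$\mathbb E'\Delta_i^2=(1+o(1))\beta_i^2,\qquad \mathbb E'\Delta_i^3=o(1)\beta_i^3,$$
$$\mathbb E'\Delta_i^4=(3+o(1))\beta_i^4-2\sum_{y\in C_i}b_y^4,\qquad \mathbb E'\Delta_i^6=O(\beta_i^6).$$
In particular $\sum\beta_i^2=1+o(1)$. The Burkholder and Minkowski inequalities give $\|\ell\|_6^2=O\big(\sum\|\Delta_i\|_6^2\big)=O(1)$. Also,
$$\mathbb E\ell^4=\sum_i\mathbb E\big[6\ell_{i-1}^2\Delta_i^2+4\ell_{i-1}\Delta_i^3+\Delta_i^4\big]=3-2\sum_yb_y^4+o(1).$$
For $y\in C_i$ we have $\langle\ell,y\rangle=\mathbb E[\ell_{i-1}y]+\mathbb E[\Delta_iy]=b_y+o(1)$. Hence $\sum b_y^4\le I^2+o(1)$, which completes the proof. ∎

Define the majority rule $Df=\operatorname{sign}(Mf)$, with $\operatorname{sign}0=1$.

**Theorem 5.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ such that the following hold in every model.*

*(a) For every $n$ and every Boolean $n$-tuple $f$ with $\operatorname{err}(f)\le\varepsilon_0$, there is an $n$-tuple $x$ of dictators with $\mu\{f\ne x\}\le2\operatorname{err}(f)$.*

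*(b) If $f$ is Boolean, $x$ is a dictator, and $\mu\{f\ne x\}\le4\varepsilon_0$, then $\mu\{Df\ne x\}\le\frac14\mu\{f\ne x\}$.*

*Proof.* **Step 1: small sets.** Let $\Pi$ be the orthogonal projection onto $H$. Lemma 4 gives $\|\ell\|_4\le\sqrt2\|\ell\|_2$ for real $\ell\in H$. By duality, for real $w$,
$$\|\Pi w\|_2\le\sqrt2\,\|w\|_{4/3}.\tag{4}$$
Suppose $|w|\le2\cdot1_B$ and $\mu(B)=\beta$. By (3) and (4),
$$\|Mw\|_2\le2\beta+2\sqrt2\,\beta^{3/4}+\theta\beta^{1/2}/50.$$
This is at most $\theta\beta^{1/2}/2$ when $\beta\le\beta_0$, for some $\beta_0=\beta_0(d)>0$. For such $\beta$, Chebyshev's inequality gives
$$\mu\{|Mw|\ge\theta\}\le\mu(B)/4.\tag{5}$$
Take $4\varepsilon_0\le\beta_0$. Since $Mf=\theta x+M(f-x)$, part (b) follows from (5).

**Step 2: one function.** Let $f$ be Boolean with $t=\operatorname{err}(f)\le\varepsilon_0$, and put $\ell=\Pi f$. We have $\|(M-\theta)f\|_2\le2\sqrt t$. By (3), the spectrum of $M$ on $H^\perp$ is at distance at least $\theta/2$ from $\theta$. Hence
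$$\|f-\ell\|_2\le4\sqrt t/\theta.$$
Moreover $\|f-\ell\|_4\le\|f-\ell\|_2^{1/4}\|f-\ell\|_6^{3/4}$, and the $L^6$ norm is bounded. By decreasing $\varepsilon_0$, we can make $\|\ell\|_2$ and $\|\ell\|_4$ as close to $1$ as we like. Since $d$ is large, Lemma 4 then gives $x=\pm x_u^v$ with $\langle f,x\rangle=\langle\ell,x\rangle\ge0.99$.

The function $w=f-x$ has modulus $2$ on a set of measure $\beta\le0.005$ and vanishes elsewhere. By (4), $\|\Pi w\|_2\le\sqrt2\beta^{1/4}\|w\|_2\le\|w\|_2/2$. Thus
$$\|f-x\|_2\le2\|w-\Pi w\|_2=2\|f-\ell\|_2\le8\sqrt t/\theta.$$
For small $\varepsilon_0$, this implies $\mu\{f\ne x\}\le\beta_0/2$ and $|\langle Mx,x\rangle-\theta|<\theta/(2d)$.

Extend $\varphi$ by zero outside $\Lambda$. Then $\langle sx,x\rangle=\varphi(u^{-1}su)$. By Lemma 3, this equals $\theta$ if $u^{-1}su\in S$, and is at most $\theta/2$ otherwise. Averaging over $s\in S$ forces $u\in\Gamma_S$. So $x$ is a dictator.

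**Step 3: tuples.** Choose a dictator $x_i$ for each $f_i$ by Step 2. Put $B_i=\{f_i\ne x_i\}$ and $Z=\{\sigma(f)\notin\Sigma^n\}$. On $B_i\setminus Z$ we have $|M(f_i-x_i)|=2\theta$. Hence every union $B=B_1\cup\dots\cup B_j$ satisfies
$$B\subseteq Z\cup\{M(2\cdot1_B)\ge\theta\}.$$
If $\mu(B)\le\beta_0$, then (5) gives $\mu(B)\le\frac43\mu(Z)\le\beta_0/2$. Since each $\mu(B_i)\le\beta_0/2$, induction on $j$ proves this bound for the whole union. ∎

## 5. Proof of Theorem A

**Upper bound.** By volume comparison, the simplex of probability measures on $k^{|F|}$ points has an $\varepsilon/2$-net of size at most $(3/\varepsilon)^{k^{|F|}}$. Assign to an action $a$ the set of net points within $\varepsilon/2$ of $C_{F,k}(a)$. Actions assigned the same set are at distance at most $\varepsilon$. This proves the upper bound.

**A family of blocks.** Let $h:\Sigma^n\to[-1,1]$ have mean zero in each variable separately. By $(\star)$, the measure
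$$P_h=\big(1+\psi(\sigma^1)\cdots\psi(\sigma^7)\,h(\sigma^8,\dots,\sigma^{n+7})\big)\nu^{n+7}\tag{6}$$
is admissible. Every proper subset of its rows is independent.

Let $G=\operatorname{Sym}(n+7)\times\operatorname{Sym}(S)$ act by permuting rows and columns. Consider a model built from blocks of the form (6), all with the same $n$. By the description of packets, every $(n+7)$-tuple of dictators falls into one of three cases:

1. Two entries agree up to sign, so two rows of the star are identical.
2. The entries are orthogonal and meet several packets. The star has law $\nu^{n+7}$.
3. The entries exhaust one packet up to sign. The law of the star lies in $G\cdot P_h$, where $P_h$ defines that block.

**Choosing separated laws.** Put $n=\lfloor\log_2k\rfloor-7$. Fix an involution of $\Sigma$ without fixed points. The functions $h:\Sigma^n\to[-1,1]$ that are odd under this involution in each variable form a cube $[-1,1]^m$, with $m=(|\Sigma|/2)^n$. Since $|\Sigma|=2^{(1-o(1))d}$, taking first $d$ and then $k$ large gives
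$$m\ge4k^{(1-\delta)|F|}.$$

The distance between $P_h$ and $P_{h'}$ is $\frac12\|\psi\|_1^7\|h-h'\|_1$. A ball of radius $t$ for the normalized $\ell^1$ norm on $\mathbb R^m$ has volume $(2tm)^m/m!\le(6t)^m$. Hence there are at least $(c_1/\varepsilon)^m$ laws $P_h$ at pairwise distances at least $20\varepsilon$, where $c_1=\|\psi\|_1^7/120$.

An open ball of radius $10\varepsilon$ contains at most one of these laws. Discard the one in the ball about $\nu^{n+7}$, if there is one. Then select laws greedily, each time removing those at distance less than $10\varepsilon$ from the $G$-orbit of the selected law.

This yields a set $\mathcal H$ of functions whose orbits $G\cdot P_h$ are at distance at least $10\varepsilon$ from each other and from $\nu^{n+7}$. For $\varepsilon\le c_1^2$ and large $k$, uniformly in $\varepsilon$,
$$|\mathcal H|\ge\frac{(c_1/\varepsilon)^m-1}{(n+7)!\,d!}\ge\varepsilon^{-m/4}.$$

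**Separation of the actions.** Assume also $\varepsilon\le\varepsilon_0/2$. For $A\subseteq\mathcal H$, let $a_A$ be the model of $\prod_{h\in A}Y_{P_h}$. Suppose $h\in A\setminus B$ and $\mathrm{pd}_{F,k}(a_A,a_B)\le\varepsilon$.

Then $a_B$ has a Boolean $(n+7)$-tuple $f$ whose star law is within $2\varepsilon$ of $P_h$. In particular $\operatorname{err}(f)\le2\varepsilon$. By Theorem 5, the model $a_B$ has a tuple of dictators whose star law is within $6\varepsilon$ of $P_h$.

Case 1 is impossible, because two given rows agree with $P_h$-probability only $1/|\Sigma|$. Cases 2 and 3 are excluded by the choice of $\mathcal H$. This contradiction shows that the $2^{|\mathcal H|}$ models $a_A$ are pairwise more than $\varepsilon$ apart, proving the lower bound.

Finally, for a generating set $T$ as in the statement, Lemma 1 gives constants $C,m_0$ with $\mathrm{pd}_{F,k}\le C\,\mathrm{pd}_{T,k^{m_0}}$. Applying the bound just proved with $\lfloor k^{1/m_0}\rfloor$ colours and separation $C\varepsilon$ gives the assertion about $T$. ∎

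## 6. Proof of Theorem B

We identify $\mathbb N$ with $\{3,4,\dots\}$.

### Encoding cycles

Let $G_n$ be the $9$-uniform hypergraph obtained from the $n$-cycle by adding seven private vertices to each edge. Let $V_n$ be its vertex set. By $(\star)$, the density
$$\prod_{E\text{ edge of }G_n}\Big(1+\prod_{v\in E}\psi(\sigma^v)\Big)\tag{7}$$
defines a block $Y_n$. In this section, $a_A$ is the model of $\prod_{n\in A}Y_n$.

For a Boolean $9$-tuple put $\tau(f)=\int\prod_i\psi(\sigma(f_i))\,d\mu$. Let $t_0=\|\psi\|_2^{18}>0$.

We claim that for nine orthogonal dictators of $a_A$, the value of $\tau$ is zero unless they form an edge in one packet. The integral factors over packets. Within a packet, expand (7). The constant term contributes zero. Any other term contributes zero unless the tuple contains every vertex that occurs exactly once in that term. A product of two or more edges has at least fourteen such vertices. The claim follows.

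If the nine dictators do form an edge, then $\tau=\langle\psi,\psi^\alpha\rangle^9$, where $\psi^\alpha$ is $\psi$ composed with a column permutation. So $\tau$ takes values in a fixed finite set on orthogonal dictators. Choose $\kappa>0$ such that every value in this set other than $t_0$ is at distance at least $3\kappa$ from $t_0$. Put
$$\gamma=\min\Big\{\frac{\varepsilon_0}2,\ \frac1{64},\ \frac{\kappa}{72(d+1)}\Big\}.$$

For a Boolean tuple $f=(f_v)_{v\in V_n}$ in any action, let $\Phi_n(f)$ be the maximum of the terms
$$\frac{\operatorname{err}(f_v)}{\gamma},\qquad 2|\langle f_v,f_w\rangle|\quad(v\ne w),\qquad \frac{|\tau((f_v)_{v\in E})-t_0|}{\kappa}\quad(E\text{ an edge}).$$
Each term involves at most nine functions. Each is $L$-Lipschitz in the $F$-statistic, where $L=\max\{1/\gamma,4,2/\kappa\}$ does not depend on $n$. Define the continuous function $p_n(b)=\inf_f\Phi_n(f)$ on $\mathcal W_\Gamma$.

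**Rounding.** *In $a_A$, suppose a Boolean tuple indexed by a subset of $V_n$ has all its terms at most $5/4$. Then there are dictators $x_v$ with $\mu\{f_v\ne x_v\}\le4\gamma$ for which all these terms vanish.*

Indeed, Theorem 5(a) supplies the $x_v$. For $v\ne w$ we have $|\langle x_v,x_w\rangle|\le5/8+16\gamma<1$, so they are orthogonal. For an edge $E$ contained in the index set,
$$|\tau((x_v)_{v\in E})-t_0|\le5\kappa/4+72(d+1)\gamma<3\kappa,$$
so the value is exactly $t_0$.

It follows that
$$p_n(a_A)=0\quad(n\in A),\qquad p_n(a_A)\ge1\quad(n\notin A).\tag{8}$$
For the first assertion, use the spins $x_e^v$ of $Y_n$. For the second, suppose $p_n(a_A)<1$. Rounding gives dictators with $\Phi_n=0$. Since $G_n$ is connected, they all lie in one packet, belonging to some $Y_m$ with $m\in A$. They define an injection $V_n\to V_m$ taking edges to edges. Passing to intersection graphs of edges embeds the $n$-cycle in the $m$-cycle. Hence $n=m\in A$.

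### A gap on a fixed open set

Choose $j$ so large that $9(d+1)L\cdot4^{1-j}\gamma\le1/4$. Let $B$ be the ball of radius $j+1$ in $\Lambda$, and define the open set
$$U=\Big\{b:\ \mathrm{pd}_{B,2^9}(b,a_A)<\frac1{4L}\text{ for some }A\Big\}.$$
We claim that, for every $b\in U$ and every $n$,
$$p_n(b)<1\quad\Longrightarrow\quad p_n(b)\le1/2.\tag{9}$$

Suppose $\Phi_n(f)<1$ in $b$. Fix one term of $\Phi_n$, and consider the at most nine functions it involves. Choose a corresponding tuple $f'$ in $a_A$ whose $B$-statistic is within $1/(4L)$ of theirs. All its terms are at most $5/4$, so rounding gives dictators $x_v$ for which the chosen term vanishes.

By Theorem 5(b), $\mu\{D^jf'_v\ne x_v\}\le4^{1-j}\gamma$. The chosen term is therefore at most $1/4$ on $(D^jf'_v)_v$. The $F$-statistic after applying $D^j$ is a fixed pushforward of the original $B$-statistic. Hence the chosen term is at most $1/2$ on $(D^jf_v)_v$.

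This holds for every term, so $\Phi_n((D^jf_v)_v)\le1/2$. This proves (9).

### Conclusion

By (9), each set $\{b\in U:p_n(b)<1\}$ is open and closed in $U$. Thus
$$\Xi(b)=\{n:p_n(b)<1\}$$
is continuous on $U$. By (8), $\Xi(a_A)=A$.

In a locally connected separable metric space, an open set has only countably many components. It therefore cannot map continuously onto the Cantor set. Applying this to $U$ and to $U\cap\mathcal{FW}_\Gamma$ proves assertion 1.

By (8) and the Lipschitz bound, $\sup_k\mathrm{pd}_{F,k}(a_A,a_{A'})\ge1/L$ whenever $A\ne A'$. Lemma 1 then bounds $\sup_k\mathrm{pd}^{(2)}_{S,k}(a_A,a_{A'})$ below by a positive constant.

Burton's fine metric is $\sum_t2^{-t}\sup_k d_{t,k}$. Here $d_{t,k}$ is the Hausdorff $\ell^1$ distance between the sets of pair statistics of $k$-colourings for the first $t$ elements in an enumeration of $\Gamma$. Once these elements include $S$, we have $d_{t,k}\ge\mathrm{pd}^{(2)}_{S,k}$. This proves assertion 2. ∎

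## 7. Proof of Theorem C

We attach Gaussian actions to blocks so that a certain correlation appears only when two matching Gaussian actions are present. Theorem 5 then lets us detect that correlation by a continuous function on $\mathcal W_\Gamma$.

### 7.1. Gaussian actions

Put $q=d^{-1/6}/2$. By Haagerup [Ha], the function $q^{|g|}$ is positive definite on $\Lambda$. Let $\chi$ be its real GNS representation, with cyclic unit vector $\xi$. It has class $6$, since $dq^6<1$.

**Lemma 6.** *For every unitary representation $\rho$ of $\Lambda$,*
$$\|(\chi\otimes\rho)(M)\|\le q\|\rho(M)\|+2/\sqrt d .$$

*Proof.* Let $\Pi_0$ be the projection onto $\mathbb R\xi$. Let $\Pi_s$ be the projection onto the closed span of the vectors $\chi(g)\xi-q^{|g|}\xi$ with $g$ beginning with $s$. Computing inner products shows that these projections are mutually orthogonal, and they sum to the identity.

The range of $1-\Pi_{s^{-1}}$ is spanned by the $\chi(g)\xi$ with $g$ not beginning with $s^{-1}$. Checking on these vectors gives $(1-\Pi_s)\chi(s)(1-\Pi_{s^{-1}})=q\Pi_0$. Hence
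$$\chi(s)=q\Pi_0+\Pi_s\chi(s)+(1-\Pi_s)\chi(s)\Pi_{s^{-1}}.$$
Tensor with $\rho(s)$ and sum over $s$. The second terms have orthogonal ranges, and the third terms have orthogonal supports. Each of these two sums has norm at most $\sqrt d$. ∎

Haagerup and Thorbjørnsen [HT] proved that there are finite-dimensional unitary representations $\rho'_j$ of $\Lambda$ with $\|\rho'_j(z)\|\to\|\lambda(z)\|$ for every $z\in\mathbb C\Lambda$, where $\lambda$ is the regular representation. Their underlying real representations have the same property, since these complexify to $\rho'_j\oplus\overline{\rho'_j}$. We may thus take the $\rho'_j$ real.

They induce a $*$-homomorphism from $C_r^*(\Lambda)$ into a product of matrix algebras modulo null sequences. It is completely contractive. So, for each finite-dimensional unitary $\rho$, Fell absorption gives
$$\limsup_j\|(\rho\otimes\rho'_j)(M)\|\le\|(\rho\otimes\lambda)(M)\|\le2/\sqrt d .$$
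We can therefore choose finite-dimensional orthogonal representations $\rho_n$ inductively so that $\|(\rho_m\otimes\rho_n)(M)\|\le3/\sqrt d$ for $m\ne n$. Taking multiples, we may make all their dimensions as large as we wish.

Put $\chi_n=\chi\otimes\rho_n$. Two applications of Lemma 6 give
$$\|(\chi_m\otimes\chi_n)(M)\|\le7/\sqrt d\qquad(m\ne n).\tag{10}$$

Let $Z_n$ be the Gaussian action of $\chi_n$. Its Koopman representation is $\bigoplus_{j\ge0}\operatorname{Sym}^j\chi_n$. Negating all Gaussian variables defines an involution $z\mapsto-z$ that commutes with $\Lambda$. Let $E_n$ and $O_n$ be the even and odd subspaces of $L^2(Z_n)$. Then $E_n\ominus\mathbb C$ has class $3$, and $O_n$ is the sum of $\chi_n$ and a representation of class $2$.

### 7.2. A cocycle

Identify $S$ with $\mathbb Z/d\mathbb Z$ as a set. Put
$$B_s=s+\{1,2,4,8,16\},\qquad \zeta_s(\sigma)=\prod_{t\in B_s}\sigma_t .$$
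For $s\ne s'$, the set $B_s\triangle B_{s'}$ has eight or ten elements. Comparing sampling with and without replacement gives
$$\big|\mathbb E_\nu[\zeta_s\zeta_{s'}\mid\sigma_s,\sigma_{s'}]\big|=O(\theta^6+1/d)=O(\theta^6).\tag{11}$$

For a Boolean function $f$, define
$$J_s(f)=\zeta_s(\sigma(f))\cdot s\big(\zeta_{s^{-1}}(\sigma(f))\big).$$
Since $J_s\cdot sJ_{s^{-1}}=1$, this extends to a cocycle $(J_g)_{g\in\Lambda}$ with $J_{gh}=J_g\cdot gJ_h$. A superscript $J$ denotes the twisted Koopman representation, in which $g$ acts by $w\mapsto J_g\cdot gw$.

Fix an injective mean-zero function $h:\Sigma\to[-1,1]$ with $\max h\ne-\min h$. Put $\Psi=\psi^{\otimes7}\otimes h$. Let $Y_\pm$ be the blocks with laws $(1\pm\Psi)\nu^8$; these are instances of (6). On each of them use the cocycle $J=J(x_e^8)$.

We claim that $L^2(Y_\pm)^J$ has class $2$. Let $w,w'$ depend on finitely many spins. To estimate $\mathbb E[w\,J_g\,gw']$, condition on the spins along the geodesic from $e$ to $g$. By (1), the stars along it, together with their hanging branches, become independent. Each interior star has the block law conditioned on two columns.

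By admissibility, all but boundedly many vertices of the geodesic contribute a factor of the form (11). The coefficient is therefore at most $C_{w,w'}(C\theta^6)^{|g|}$ in absolute value, with $C$ absolute. This is square summable, since $d\theta^{12}=o(1)$.

Define the skew product $Y_{\pm,n}$ on $Y_\pm\times Z_n$ by
$$g^{-1}(y,z)=\big(g^{-1}y,\ J_g(y)\,g^{-1}z\big).$$
Its Koopman representation is
$$\big(L^2(Y_\pm)\otimes E_n\big)\oplus\big(L^2(Y_\pm)^J\otimes O_n\big).$$
So $Y_{\pm,n}$ is a system, with the same distinguished functions as $Y_\pm$. Its twisted Koopman representation is
$$L^2(Y_{\pm,n})^J=\big(L^2(Y_\pm)^J\otimes E_n\big)\oplus\big(L^2(Y_\pm)\otimes O_n\big)=\chi_n\oplus(\text{a representation of class }4),\tag{12}$$
because $1/11+1/6>1/4$.

Let $a_n$ be the model of $Y_{+,n}$. Let $b_j$ be the model of $\prod_{m\le j}Y_{-,m}$, and let $b$ be the model of $\prod_mY_{-,m}$.

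### 7.3. A continuous test

Extend $\Psi$ by zero outside $\Sigma^8$. For a Boolean $8$-tuple $f$, put
$$L_\pm(f)=\pm\int\Psi(\sigma(f))\,d\mu-\|\Psi\|_2^2-4\sum_{i<i'}\Big(\mu\{\sigma(f_i)=\sigma(f_{i'})\}-\frac1{|\Sigma|}\Big).$$

Consider a model built from the systems $Y_{\pm,n}$. Call an $8$-tuple of dictators *$+$-exact* if:

* up to sign, it exhausts a packet $\{\pm x_u^v\}$ of a block $Y_+$;
* the element $u$ centralizes $\Lambda$;
* its last entry is $\pm x_u^8$.

Define *$-$-exact* in the same way, using $Y_-$.

**Lemma 7.** *There is $c=c(d,h)>0$ such that, on $8$-tuples of dictators, $L_\pm=0$ for $\pm$-exact tuples and $L_\pm\le-c$ for all others.*

*Proof.* Use the three cases of Section 5. In case 1, the summands of the last sum are nonnegative and one is at least $1/2$, so $L_\pm\le-1$. In case 2, $L_\pm=-\|\Psi\|_2^2$.

In case 3, the star has density $1+\eta\Psi'$, where $\eta$ is the sign of the block and $\Psi'$ is a row and column permutation of $\Psi$. Then
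$$L_\pm=\pm\eta\langle\Psi,\Psi'\rangle-\|\Psi\|_2^2\le0,$$
with equality exactly when $\Psi'=\pm\eta\Psi$.

If equality holds, the last tensor factor of $\Psi'$ is proportional to $h$. Since $\psi$ takes only three values, this factor is a column permutation of $h$. Comparing norms, the constant of proportionality is $1$ or $-1$. Comparing ranges, it is $1$. Injectivity of $h$ now forces the column permutation to be trivial. Thus $u$ centralizes $\Lambda$, $\Psi'=\Psi$, and the tuple is $\pm$-exact. The converse is immediate.

Only finitely many values occur in cases 2 and 3, so the required $c$ exists. ∎

For Boolean $8$-tuples $f,f'$ and a Boolean function $z$, define
$$\operatorname{Cor}(f,f',z)=\frac1d\sum_{s\in S}\int J_s(f_8)\,J_s(f'_8)\,z\cdot sz\,d\mu,$$
$$\Theta(f,f',z)=\operatorname{Cor}(f,f',z)+\frac{L_+(f)+L_-(f')}{c}.$$
The quantity $\Theta$ is the integral of a fixed function of the pattern of $(f,f',z)$ on the ball of radius $2$. Hence there is $C_1$ such that $|\Theta|\le C_1$, and such that changing $(f,f')$ on a set of measure $t$ changes $\Theta$ by at most $C_1t$.

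Put $C_2=\max\{2C_1,C_1/\varepsilon_0\}$. For any action $a$, define
$$\operatorname{val}(a)=\sup_{f,f',z}\big(\Theta(f,f',z)-C_2\operatorname{err}(f,f')\big).$$
This is the supremum of a linear function of a statistic. It is therefore continuous on $\mathcal W_\Gamma$ and affine under weighted disjoint unions of actions.

In the models under consideration,
$$\operatorname{val}\le\max\Big\{0,\ \sup\{\operatorname{Cor}(f,f',z): f\text{ is }+\text{-exact},\ f'\text{ is }-\text{-exact}\}\Big\}.\tag{13}$$
Indeed, tuples with error above $\varepsilon_0$ contribute at most zero. By Theorem 5(a), any other pair $(f,f')$ can be replaced by dictators without decreasing the penalized value. By Lemma 7 and $|\operatorname{Cor}|\le1$, dictators contribute at most zero unless both tuples are exact.

### 7.4. Unmatched and matched products

**Unmatched products.** We claim that
$$\operatorname{val}(a_n\times b_j)\le2d^{-5/12}\qquad(n>j).\tag{14}$$

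Let $f,f'$ be exact tuples as in (13). They belong to translates $uY_{+,n}$ and $u'Y_{-,m}$, with $m\le j$. Since $u,u'$ centralize $\Lambda$, these translates are $\Lambda$-factors isomorphic to $Y_{+,n}$ and $Y_{-,m}$.

The remaining independent coordinates are permuted by $\Lambda$. They generate a complementary $\Lambda$-factor $R$, and $L^2_0(R)$ has class $11$ by (3). Thus $\operatorname{Cor}(f,f',z)=\langle Mz,z\rangle$ in the representation
$$L^2(Y_{+,n})^J\otimes L^2(Y_{-,m})^J\otimes L^2(R).$$
By (12), this is the sum of $\chi_n\otimes\chi_m$ and a representation of class $12/5$, because
$$\frac14+\frac16=\frac5{12},\qquad \frac16+\frac16+\frac1{11}>\frac5{12}.$$
Now (10), (13) and Lemma 2 give (14).

**Matched products.** We claim that
$$\operatorname{val}(a_n\times b)\ge q^2/2=d^{-1/3}/8.\tag{15}$$

The action $a_n\times b$ has $Y_{+,n}\times Y_{-,n}$ as a $\Lambda$-factor. Take $f,f'$ to be the two tuples of spins at $e$. They are exact and have error zero.

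Let $(e_i)$ be an orthonormal basis for $\rho_n$. Write $\mathcal G(v)$ and $\mathcal G'(v)$ for the Gaussian variables associated with a vector $v$ in the two copies of $Z_n$. Set
$$z=\operatorname{sign}\sum_i\mathcal G(\xi\otimes e_i)\,\mathcal G'(\xi\otimes e_i).$$
This function is almost surely odd in each Gaussian coordinate. The sum does not depend on the choice of orthonormal basis. Hence
$$J_s(f_8)J_s(f'_8)\,sz=\operatorname{sign}\sum_i\mathcal G(\chi(s)\xi\otimes e_i)\,\mathcal G'(\chi(s)\xi\otimes e_i).$$

The pairs formed by the $i$-th terms of these two sums are independent and identically distributed. They have mean zero, variances $1$ and covariance $q^2$, and their law depends only on $q$. By the central limit theorem, the correlation of the two signs tends to $\frac2\pi\arcsin(q^2)>q^2/2$ as $\dim\rho_n\to\infty$. Taking all the dimensions large enough proves (15).

### 7.5. Conclusion

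We first note that
$$u_n\to u,\quad v_n\to v\quad\Longrightarrow\quad\operatorname{val}(u\times v)\le\liminf_n\operatorname{val}(u_n\times v_n)\tag{16}$$
for convergent sequences in $\mathcal W_\Gamma$. Indeed, any colouring of $u\times v$ is approximated in measure by a function of a finite colouring of $u$ and a finite colouring of $v$. These two colourings can be simulated separately in $u_n$ and $v_n$.

By compactness of $\mathcal{FW}_\Gamma$ [AE], pass to a subsequence along which $a_n\to a\in\mathcal{FW}_\Gamma$. The factors $b_j$ increase to $b$. Hence (14) and (16) give
$$\operatorname{val}(a\times b)=\sup_j\operatorname{val}(a\times b_j)\le2d^{-5/12}<d^{-1/3}/8.$$
By (15), $a_n\times b$ does not converge to $a\times b$.

For the square map, consider the free actions $c_n=\frac12a_n\oplus\frac12b$. They converge to $c_\infty=\frac12a\oplus\frac12b$. Since $\operatorname{val}$ is affine,
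$$\operatorname{val}(c_n\times c_n)=\tfrac14\operatorname{val}(a_n\times a_n)+\tfrac12\operatorname{val}(a_n\times b)+\tfrac14\operatorname{val}(b\times b).$$
Apply (16) to the first term and the strict gap above to the second. This gives
$$\liminf_n\operatorname{val}(c_n\times c_n)>\operatorname{val}(c_\infty\times c_\infty).$$
The square map is therefore discontinuous on $\mathcal{FW}_\Gamma$. ∎
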